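\documentclass[11pt,3p]{elsarticle}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{times}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\ints}{{\mathbb Z}}
\newcommand{\reals}{{\mathbb R}}
\newcommand{\lap}{\underline{ap}}
\newcommand{\uap}{\overline{ap}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\sloppy

\begin{frontmatter}

\title{The Growth of Anti-Powers in Morphic Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $k$-anti-power is a word made of $k$ pairwise distinct blocks of the same length. Berger and Defant conjectured that every well-behaved aperiodic morphic word has, at every position, a $k$-anti-power with blocks of length $O(k)$. We show that this fails already for fixed points of primitive binary morphisms, and we find the law that replaces it. To a primitive binary morphism we attach an explicit exponent $\mu\in[1,2)$, computed from its incidence matrix. We prove that $k$-anti-powers with blocks of length $O(k^{\mu})$ start at every position of an aperiodic fixed point. Under a coincidence condition, which holds whenever the images of the two letters begin or end with the same letter, this order of growth is exact: no $k$-anti-power with blocks of smaller order occurs anywhere in the word. As a consequence, we determine the incidence matrices that force linear growth; their asymptotic density is $6/\pi^2$. The exponents that occur are dense in $[1,2]$. This range is the largest possible, since blocks of length $O(k^2\log k)$ suffice in every aperiodic linearly recurrent word.
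\end{abstract}

\end{frontmatter}

\section{Introduction}

Many theorems of combinatorics on words assert that some regularity cannot be avoided. Each of them raises a quantitative question: how much of a word must one read before the regularity shows up? For anti-powers in morphic words, the expected answer has been that they show up as early as counting allows. In this paper we show that this is not so.

A \emph{$k$-anti-power} is a concatenation of $k$ pairwise distinct words of a common length, called its \emph{block length}. Fici, Restivo, Silva and Zamboni \cite{FRSZ} introduced this notion as an anti-Ramsey counterpart of powers. They proved that every infinite word contains powers of all orders or anti-powers of all orders, and that an aperiodic uniformly recurrent word $x$ has a $k$-anti-power prefix for every $k$. They wrote $ap(x,k)$ for the least block length of such a prefix, and closed their paper by asking how this function is related to the combinatorics of $x$.

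Defant \cite{Defant} showed that $ap(x,k)$ grows linearly for the Thue-Morse word, and his estimates were refined and extended by Narayanan \cite{Narayanan} and Gaetz \cite{Gaetz}. Berger and Defant \cite{BD} then conjectured that for every ``sufficiently well-behaved'' aperiodic morphic word there is a constant $C$ such that, for all $k$, a $k$-anti-power of block length at most $Ck$ starts at every position. They deliberately left the class of words unspecified. They proved the statement for aperiodic uniformly recurrent fixed points of uniform binary morphisms, and proposed to remove the hypotheses ``binary'' and ``uniform''. Garg \cite{Garg} and Postic \cite{Postic} removed the first one. Garg also settled one non-uniform case, the Fibonacci word.

The second hypothesis cannot be removed. Consider the word
\[x=001111001111000000000011110011110000000000\cdots\]
fixed by the primitive morphism $0\mapsto 001111$, $1\mapsto 00$. We will see that $ap(x,k)$ has order $k^{4/3}$, and that no other starting position does essentially better.

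To state the general result, let $\sigma$ be a primitive morphism on $\{0,1\}$. Let its incidence matrix have trace $T$, determinant $D$ and eigenvalues $\lambda,\nu$, where $\lambda>|\nu|$. We set
\[
\theta=\frac{\log\max(1,|\nu|)}{\log\lambda},\qquad
\gamma=\begin{cases}1&\text{if }|\sigma(0)|=|\sigma(1)|,\\[1mm]
\dfrac{\log\gcd(T^2,D)}{2\log\lambda}&\text{otherwise,}\end{cases}
\qquad
\mu=\frac{1}{\max(\gamma,\,1-\gamma\theta)}.
\]
The number $\theta$ measures how unbalanced the factors of a fixed point are. The number $\gamma$ measures how fast the greatest common divisor of $|\sigma^n(0)|$ and $|\sigma^n(1)|$ grows. One always has $1\le\mu<2$.

\begin{theorem}\label{thm:main}
Let $x$ be an aperiodic fixed point of a primitive binary morphism $\sigma$. There are constants $c,C>0$ such that the following hold for every $k\ge 1$.
\begin{enumerate}
\item There is $m\le Ck^{\mu}$ such that every factor of $x$ of length $km$ is a $k$-anti-power.
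\item Suppose that $\sigma(0)$ and $\sigma(1)$ begin with the same letter or end with the same letter, or more generally that $\sigma$ has a coincidence (Definition~\ref{def:coin}). Then every $k$-anti-power occurring in $x$ has block length at least $ck^{\mu}$.
\end{enumerate}
\end{theorem}

\begin{table}
\centering
\begin{small}
\begin{tabular}{llccl}
$\sigma(0)$ & $\sigma(1)$ & $T$ & $D$ & $\mu$\\
\hline
$01$ & $10$ & $2$ & $0$ & $1$\\
$01$ & $0$ & $1$ & $-1$ & $1$\\
$0111$ & $0$ & $1$ & $-3$ & $1$\\
$0011$ & $00$ & $2$ & $-4$ & $1.119\ldots$\\
$001111$ & $00$ & $2$ & $-8$ & $4/3$\\
$00001$ & $0011111$ & $9$ & $18$ & $1.602\ldots$\\
\hline
\end{tabular}
\end{small}
\caption{\label{tab:ex} Some morphisms whose fixed point $x$ satisfies $ap(x,k)=\Theta(k^{\mu})$. The first two generate the Thue-Morse word and the Fibonacci word.}
\end{table}

Table~\ref{tab:ex} lists some examples. We have $\mu=1$ exactly when $\sigma$ is uniform, or $|\nu|\le1$, or $\gcd(T,D)=1$. So the first part of Theorem~\ref{thm:main} proves the Berger--Defant conjecture in all these cases, including many in which $\lambda$ is not a Pisot number. The second part disproves it for every other primitive binary morphism with a coincidence. The counterexamples are far from rare: they occur for about $39\%$ of the incidence matrices (Corollary~\ref{cor:matrices}). They are also nearly as strong as possible. Their exponents come arbitrarily close to $2$ (Corollary~\ref{cor:dense}), while $ap(x,k)=O(k^2\log k)$ for every aperiodic fixed point of a primitive morphism, over any alphabet (Theorem~\ref{thm:lr}).

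The proof first reduces the problem to the following question: given $m$, what is the least $q$ such that a factor of length about $m$ occurs twice at distance $qm$? For binary morphisms we turn this into a problem about lattice points in a parabola-like region of the plane. For the upper bound we construct a lattice that stays out of the region for a long time. For the lower bound we use Dirichlet's approximation theorem to show that no lattice does better.

Some ingredients come from earlier work. Combining recognizability with a block length coprime to the lengths $|\sigma^n(a)|$ is the method of \cite{BD,Garg,Postic} for uniform morphisms. Our estimates on the balance of factors are of the kind proved by Adamczewski \cite{Adam}. The sliding-window argument in Lemma~\ref{lem:return} goes back to the work of Dekking and Keane \cite{DK} and of Kenyon, Sadun and Solomyak \cite{KSS} on topological mixing of two-letter substitutions.

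After the preliminaries, we treat linearly recurrent words in Section~\ref{sec:lr}, and we prove the two parts of Theorem~\ref{thm:main} in Sections~\ref{sec:upper} and~\ref{sec:lower}. We also show that the hypothesis of the second part cannot be dropped. The last section collects the questions that remain open.

\section{Preliminaries}

All alphabets are finite. For an infinite word $x=x_0x_1x_2\cdots$ we write $x[i,j)=x_i\cdots x_{j-1}$. A factor \emph{occurs twice at distance $d$} if it occurs at two positions $i$ and $i+d$, where $d>0$. The word $x$ is \emph{aperiodic} if it is not ultimately periodic. We write $X\ll Y$ if $X\le CY$ for a constant $C$ depending only on the word and the morphism under consideration, and $X\asymp Y$ if $X\ll Y\ll X$.

We let $\lap(x,k)$ be the least $m$ such that \emph{some} factor of $x$ of length $km$ is a $k$-anti-power, and $\uap(x,k)$ the least $m$ such that \emph{every} factor of $x$ of length $km$ is a $k$-anti-power, with $\min\emptyset=\infty$. For every suffix $x'$ of $x$ we have
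\[\lap(x,k)\le ap(x',k)\le \uap(x,k).\]

The word $x$ is \emph{linearly recurrent}, with constant $K$, if for every $n\geq 1$ each factor of length $Kn$ contains all the factors of length $n$. Such a word has at most $Kn$ factors of length $n$, whence
\begin{equation}\label{eq:trivial}
\lap(x,k)\ge k/K.
\end{equation}
If $x$ is moreover aperiodic, then two occurrences of a factor of length $n$ are at a distance $d\ge n/K$. Indeed, suppose $K\le n$ and $d<n$, as we may. The two occurrences span a word of period $d$, which has at most $d$ factors of each length and contains all the factors of $x$ of length $\lfloor n/K\rfloor$. By the Morse--Hedlund theorem there are more than $\lfloor n/K\rfloor$ of these.

The \emph{Parikh vector} $\psi(w)$ of a finite word $w$ is the column vector that counts the occurrences of each letter in $w$. The \emph{incidence matrix} $A$ of a morphism $\sigma$ is defined by $\psi(\sigma(w))=A\psi(w)$. The morphism is \emph{uniform} if the images of the letters have the same length, and \emph{primitive} if some power of $A$ has positive entries. In the latter case $A$ has a dominant eigenvalue $\lambda$ with a positive eigenvector, and $|\sigma^n(a)|\asymp\lambda^n$ for every letter $a$. A \emph{fixed point} of $\sigma$ is an infinite word $x$ with $\sigma(x)=x$, and its \emph{cuts} are the positions $|\sigma(x[0,i))|$, $i\ge0$. We use two classical results.

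\begin{theorem}[\cite{DHS}]\label{thm:dhs}
Every fixed point of a primitive morphism is linearly recurrent.
\end{theorem}

\begin{theorem}[Moss\'e \cite{Mosse}]\label{thm:mosse}
Let $x$ be an aperiodic fixed point of a primitive morphism. There is $R_0$ such that, whenever $i,j\ge R_0$ and $x[i-R_0,i+R_0)=x[j-R_0,j+R_0)$, the position $i$ is a cut if and only if $j$ is a cut.
\end{theorem}

\section{Anti-powers in linearly recurrent words}\label{sec:lr}

In a linearly recurrent word, a single repetition at a suitable distance destroys all the anti-powers of a given block length.

\begin{lemma}\label{lem:kill}
Let $x$ be linearly recurrent with constant $K$. Suppose that a factor of length $2m$ occurs twice at distance $qm$, where $q$ is an integer. If $k\ge K(q+2)$, then $x$ contains no $k$-anti-power of block length $m$.
\end{lemma}

\begin{proof}
The two occurrences span a factor $z$ of length $(q+2)m$. Let $w$ be a factor of length $km$, cut into $k$ blocks of length $m$. Then $w$ contains an occurrence of $z$, and the first $2m$ letters of this occurrence contain a whole block of $w$. The block that lies $q$ places further to the right is in the same position within the last $2m$ letters of $z$. So these two blocks are equal.
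\end{proof}

The next theorem shows that the starting position of an anti-power matters little, and that the growth is never much more than quadratic.

\begin{theorem}\label{thm:lr}
Let $x$ be aperiodic and linearly recurrent with constant $K$. Then for every $k\ge2$
\[\uap(x,k)\le 2\,\lap(x,2Kk)\qquad\text{and}\qquad \uap(x,k)\ll k^2\log k.\]
\end{theorem}

\begin{proof}
Suppose that $x$ contains a $2Kk$-anti-power of block length $m$. By Lemma~\ref{lem:kill}, no factor of length $2m$ occurs twice at a distance $qm$ with $q\le 2k-2$. So every factor of length $2km$ is a $k$-anti-power. This gives the first inequality.

For the second, let $N=2s$ be an even integer, and let $\mathcal D$ be the set of distances $d\le 2kN$ at which some factor of length $N$ occurs twice. For each $d\in\mathcal D$, two such occurrences can be found in the prefix $y$ of $x$ of length $K(2k+1)N$. The first of them covers an interval $[is,(i+1)s)$, and so $x[is,(i+1)s)$ occurs again in $y$ at position $is+d$. There are $O(k)$ choices for $i$. Each word of length $s$ has $O(k)$ occurrences in $y$, because its occurrences are at least $s/K$ apart. Hence $|\mathcal D|\ll k^2$, uniformly in $N$.

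The interval $[N,2N]$ contains $\gg N/\log N$ primes. We can therefore choose $N$ with $2k<N\ll k^2\log k$ so that it contains more than $|\mathcal D|$ primes. An element of $\mathcal D$ is smaller than $N^2$, so it is divisible by at most one of them. Thus some prime $m\in[N,2N]$ divides no element of $\mathcal D$, and then every factor of length $km$ is a $k$-anti-power.
\end{proof}

In particular, an aperiodic linearly recurrent word satisfies the conclusion of the Berger--Defant conjecture if and only if $\lap(x,k)\ll k$.

\section{Anti-powers in binary morphic words}\label{sec:upper}

From now on $\sigma$ is a primitive morphism on $\{0,1\}$ with incidence matrix $A$, and $x$ is an aperiodic fixed point of $\sigma$. The numbers $T,D,\lambda,\nu,\theta,\gamma,\mu$ are those of the Introduction. Note that $0\le\theta<1$. If $\sigma$ is not uniform and $D\ne0$, then $\gcd(T^2,D)\le|D|<\lambda^2$, so that $\gamma<1$. If $D=0$, then $\gamma=1$. It follows that $1\le\mu<2$, and that
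\begin{equation}\label{eq:muone}
\mu=1\iff \text{$\sigma$ is uniform, or $|\nu|\le1$, or $\gcd(T,D)=1$.}
\end{equation}

We need some coordinates on the plane. For $v=(v_0,v_1)\in\reals^2$ we write $|v|=v_0+v_1$, so that $|\psi(w)|=|w|$. Let $f=(f_0,f_1)$ be the positive vector with $Af=\lambda f$ and $|f|=1$. The \emph{discrepancy} of $v$ is
\[\delta(v)=v_1-f_1|v|=f_0v_1-f_1v_0,\]
and we write $\delta(w)$ for $\delta(\psi(w))$ when $w$ is a word. The linear form $\delta$ vanishes on $f$, so $\delta(Av)=\nu\,\delta(v)$. The letter $0$ has negative discrepancy and the letter $1$ has positive discrepancy.

If $|\nu|>1$, then aperiodicity is automatic. Indeed, $f$ is the vector of letter frequencies of a fixed point, so $\delta$ would be bounded on the factors of an ultimately periodic one, whereas $\delta(\sigma^n(0))=\nu^n\delta(0)$.

Let $L_n(v)=|A^nv|$, so that $L_n(\psi(w))=|\sigma^n(w)|$. Since $v=|v|f+\delta(v)(-1,1)$, we have
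\begin{equation}\label{eq:L}
L_n(v)=\lambda^n\bigl(|v|+\kappa_n\delta(v)\bigr),\qquad\text{where }\ \kappa_n=\frac{|\sigma^n(1)|-|\sigma^n(0)|}{\lambda^n}\ \text{ is bounded.}
\end{equation}
Finally, set
\[g_n=\gcd\bigl(|\sigma^n(0)|,|\sigma^n(1)|\bigr),\qquad z_n=\frac1{g_n}\bigl(-|\sigma^n(1)|,\,|\sigma^n(0)|\bigr).\]
Then $L_n$ maps $\ints^2$ onto $g_n\ints$ with kernel $\ints z_n$, and
\begin{equation}\label{eq:z}
\delta(z_n)=L_n(f)/g_n=\lambda^n/g_n.
\end{equation}

The first two lemmas explain the meaning of $\gamma$ and $\theta$.

\begin{lemma}\label{lem:gcd}
We have $g_n\asymp\lambda^{\gamma n}$. Only finitely many primes divide at least one of the $g_n$.
\end{lemma}

\begin{proof}
If $\sigma$ is uniform, then $g_n=\lambda^n$. Suppose that $r=|\sigma(1)|-|\sigma(0)|\neq0$, and let $c_n$ be the greatest common divisor of the entries of $A^n$. Clearly $c_n$ divides $g_n$ and $c_{n+1}$. Let $U$ be the matrix with rows $(1,1)$ and $(|\sigma(0)|,|\sigma(1)|)$, whose determinant is $r$. The entries of $UA^n$ are the lengths $|\sigma^n(a)|$ and $|\sigma^{n+1}(a)|$, which are multiples of $g_n$. Multiplying by the adjugate of $U$, we see that $g_n$ divides $rc_n$. With $e=\gcd(T^2,D)=\lambda^{2\gamma}$, it is now enough to prove that
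\[e^{j-1}\mid c_{2j}\quad\text{and}\quad c_{2j}\mid e^j\qquad(j\ge1).\]

The rational matrix $B=A^2/e$ has trace $T^2/e-2D/e$ and determinant $(D/e)^2$, which are coprime integers. By the Cayley--Hamilton theorem and induction, $eB^j$ is an integer matrix for all $j\geq 0$. Since $A^{2j}=e^jB^j$, this gives the first divisibility. The same recurrence shows that $\tr B^j$ is an integer congruent to $(\tr B)^j$ modulo $\det B$, so it is coprime to $\det B^j$. Now $c_{2j}^2$ divides both $(\tr A^{2j})^2=e^{2j}(\tr B^j)^2$ and $\det A^{2j}=e^{2j}\det B^j$. Hence it divides $e^{2j}$.
\end{proof}

Let $\Delta(t)$ be the maximum of $|\delta(w)|$ over the factors $w$ of $x$ of length at most $t$. The function $\Delta$ is nondecreasing, and $\Delta(t)\le t$ and $\Delta(jt)\le j\Delta(t)$ for all positive integers $j,t$.

\begin{lemma}\label{lem:disc}
If $|\nu|\ne1$, then $\Delta(t)\ll t^{\theta}$. If $|\nu|>1$, there is $c>0$ such that, for every $t\geq1$, the word $x$ has factors $w,w'$ of length exactly $t$ with $\delta(w)\ge ct^{\theta}$ and $\delta(w')\le -ct^{\theta}$.
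\end{lemma}

\begin{proof}
A factor $w_0$ of $x$ can be written as $s\sigma(w_1)p$, where $w_1$ is a possibly empty factor of $x$ and $s,p$ have bounded length. Then $\delta(w_0)=\nu\delta(w_1)+O(1)$. We repeat this until we reach the empty word. If $w_n$ is the last nonempty word obtained, then $\sigma^n(w_n)$ is a factor of $w_0$, so $\lambda^n\ll|w_0|$. Therefore $|\delta(w_0)|\ll 1+|\nu|+\cdots+|\nu|^n\ll|w_0|^{\theta}$ when $|\nu|\neq1$.

Now let $|\nu|>1$. Let $\eta$ be the maximum of $0$ and of the discrepancies of the factors of length $t$. Given an integer $J\ge1$, choose $n$ with $Jt\le\lambda^n<\lambda Jt$, and a letter $a$ such that $\delta(\sigma^n(a))=\nu^n\delta(a)$ is positive. Cut $\sigma^n(a)$ into $O(J)$ pieces of length $t$ and one shorter piece. This gives
\[c_1(Jt)^{\theta}\le\delta(\sigma^n(a))\le C_1J\eta+C_2t^{\theta},\]
with positive constants that do not depend on $J$ and $t$. Fixing $J$ with $c_1J^{\theta}\ge C_2+1$, we obtain $\eta\ge t^{\theta}/(C_1J)$. The factor $w'$ is found in the same way, using the other letter.
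\end{proof}

We record a consequence:
\begin{equation}\label{eq:Dg}
\text{if }\gamma<1,\quad\text{then }\ \Delta(g_n)\ll g_n^{\theta}.
\end{equation}
For $|\nu|\ne1$ this is Lemma~\ref{lem:disc}. If $|\nu|=1$, then $1-\nu T+D=0$, so $\gcd(T,D)=1$. As $\sigma$ is not uniform, $\gamma=0$ and $g_n$ is bounded.

\begin{definition}
A \emph{return vector} of $x$ is a vector $\psi(x[i,j))$ with $i<j$ and $x_i=x_j$.
\end{definition}

If $v$ is a return vector, then for every $n$ one of the words $\sigma^n(0),\sigma^n(1)$ occurs twice at distance $L_n(v)$. Moss\'e's theorem gives a converse.

\begin{lemma}\label{lem:sync}
There is an integer $R\geq1$ such that, for every $n\geq0$, if a factor of length at least $R\lambda^n$ occurs twice at distance $d$, then $d=L_n(v)$ for some return vector $v$.
\end{lemma}

\begin{proof}
The factorization $x=\sigma^j(x_0)\sigma^j(x_1)\cdots$ divides the positions into intervals, which we call \emph{$j$-tiles} and label by $x_0,x_1,\ldots$ Say that an interval $I$ is \emph{$j$-good} if the translation by $d$ maps each $j$-tile contained in $I$ to a $j$-tile with the same label. The first of the two given occurrences occupies a $0$-good interval.

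Let $I$ be $j$-good. The labels of the $j$-tiles in $I$ and the labels of their translates spell two occurrences of the same factor of $x$. By Theorem~\ref{thm:mosse}, these two occurrences have their cuts in the same places, except within distance $R_0$ of their ends. So every $(j+1)$-tile that has at least $R_0$ of the $j$-tiles of $I$ on each side is mapped to a $(j+1)$-tile. The labels agree, because $\sigma(0)\ne\sigma(1)$ by aperiodicity. Hence removing $O(\lambda^j)$ positions from each end of $I$ leaves a $(j+1)$-good interval.

After $n$ steps we have removed $O(\lambda^n)$ positions. If $R$ is large enough, the remaining $n$-good interval contains an $n$-tile. This tile and its translate have labels $x_i=x_{i'}$ with $i<i'$, and $d=|\sigma^n(x[i,i'))|$.
\end{proof}

We can now construct good block lengths. There are two obstructions to a repetition at distance $qm$: one of divisibility and one of balance. We choose $m$ so that both are at work.

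\begin{proposition}\label{prop:upper}
For every $n$ there is an integer $m\asymp\lambda^n$ with the following property. If a factor of length $m$ occurs twice at distance $qm$, where $q$ is an integer, then $q\gg\lambda^{n/\mu}$.
\end{proposition}

\begin{proof}
Write $g=g_n$, and let $\Pi$ be the product of the finitely many primes in Lemma~\ref{lem:gcd}. Choose $u\in\ints^2$ with $L_n(u)/g\equiv1\pmod\Pi$. This congruence is preserved when we add to $u$ a vector of $\Pi\ints^2$. Adding a multiple of $(\Pi,0)$, we may assume that
\[Rg\le|u|<Rg+\Pi.\]
Adding $(-\Pi,\Pi)$ leaves $|u|$ unchanged and increases $\delta(u)$ by $\Pi$. So we may also assume that
\[\Delta(|u|)<|\delta(u)|\le\Delta(|u|)+\Pi\qquad\text{and}\qquad\kappa_n\delta(u)\ge0.\]
Set $m=L_n(u)/g$. Then $m$ is coprime to $g$, and $R\lambda^n\le m\ll\lambda^n$ by \eqref{eq:L}.

Suppose that a factor of length $m$ occurs twice at distance $qm$. By Lemma~\ref{lem:sync}, $qm=L_n(v)$ for a return vector $v$. Thus $g$ divides $qm$, so $q=jg$ for some $j\ge1$, and
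\begin{equation}\label{eq:q1}
q\ge g\gg\lambda^{\gamma n}.
\end{equation}
If $\gamma=1$ we are done, so let $\gamma<1$. Since $L_n(v)=jgm=L_n(ju)$, the vector $v-ju$ is an integer multiple of $z_n$. It is not zero. Indeed, $v$ is the Parikh vector of a factor, so $v=ju$ would give
\[j|\delta(u)|=|\delta(v)|\le\Delta(j|u|)\le j\Delta(|u|),\]
contrary to the choice of $u$. By \eqref{eq:z}, it follows that
\[\lambda^n/g\le|\delta(v)|+j|\delta(u)|.\]
Now $|v|\ll qm/\lambda^n\ll jg$ and $|u|\ll g$. By \eqref{eq:Dg} and the properties of $\Delta$, both terms on the right are $\ll jg^{\theta}$. Therefore
\begin{equation}\label{eq:q2}
q=jg\gg\lambda^n/g^{\theta}\asymp\lambda^{(1-\gamma\theta)n}.
\end{equation}
The claim follows from \eqref{eq:q1} and \eqref{eq:q2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, first part]
Given $k$, take the least $n$ for which Proposition~\ref{prop:upper} guarantees $q\ge k$, and the corresponding $m$. Then $m\ll k^{\mu}$. Two equal blocks in a factor of length $km$ would be at a distance $qm$ with $q<k$, which is impossible.
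\end{proof}

\section{Avoiding short anti-powers}\label{sec:lower}

We now show that the two obstructions of the previous section are the only ones, provided that $\sigma$ satisfies the following condition.

\begin{definition}\label{def:coin}
The morphism $\sigma$ \emph{has a coincidence} if there are an integer $h\ge1$, a letter $a$ and factorizations $\sigma^h(0)=pas$ and $\sigma^h(1)=p'as'$ such that $\psi(p')-\psi(p)\in A^h\ints^2$.
\end{definition}

If $\sigma(0)$ and $\sigma(1)$ begin with the same letter, this holds with $h=1$ and $p,p'$ empty. If they end with the same letter, it holds with $h=1$ and $s,s'$ empty. The special case $\psi(p)=\psi(p')$ is the strong coincidence condition of Arnoux and Ito \cite{AI}.

The key point is that \emph{every} lattice point of a parabola-like region gives a repetition.

\begin{lemma}\label{lem:return}
Suppose that $|\nu|>1$ and that $\sigma$ has a coincidence, with $h$ as in Definition~\ref{def:coin}. There are $c_0,t_0>0$ such that $A^hv$ is a return vector for every $v\in\ints^2$ with
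\[|v|\ge t_0\qquad\text{and}\qquad|\delta(v)|\le c_0|v|^{\theta}.\]
\end{lemma}

\begin{proof}
Write $\psi(p')-\psi(p)=A^hy$ with $y\in\ints^2$. Set $v'=v-y$ and $t=|v'|$. Let $c$ be the constant of Lemma~\ref{lem:disc}. If $c_0=c/2$ and $t_0$ is large enough, then $t\geq1$ and $|\delta(v')|<ct^{\theta}$.

Let $S(i)$ be the number of $1$s in $x[i,i+t)$. Then
\[S(i)-v'_1=\delta(x[i,i+t))-\delta(v').\]
By Lemma~\ref{lem:disc}, and since every factor of $x$ occurs infinitely often, $S$ takes a value smaller than $v'_1$ and later a value larger than $v'_1$. Moreover $S(i+1)-S(i)=x_{i+t}-x_i$. Hence there is $i$ with $S(i)=v'_1$ and $S(i+1)=v'_1+1$, which means that
\[\psi(x[i,i+t))=v',\qquad x_i=0,\qquad x_{i+t}=1.\]
The word $\sigma^h(x[i,i+t+1))$ is a factor of $x$ that begins with $pas$ and ends with $p'as'$. These two occurrences of $a$ give the return vector $A^hv'-\psi(p)+\psi(p')=A^hv$.
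\end{proof}

\begin{proposition}\label{prop:lower}
Suppose that $\mu>1$ and that $\sigma$ has a coincidence. For every sufficiently large $m$ there is an integer $q\ll m^{1/\mu}$ such that a factor of length $2m$ occurs twice at distance $qm$.
\end{proposition}

\begin{proof}
Since $\mu>1$, we have $|\nu|>1$ and $\gamma>0$. Let $n\ge h$ be the least integer such that both $\sigma^{n-h}(0)$ and $\sigma^{n-h}(1)$ have length at least $2m$. Then $\lambda^n\asymp m$, and $g=g_n\asymp m^{\gamma}$ tends to infinity with $m$.

Choose $u\in\ints^2$ with $L_n(u)=gm$. Let $\epsilon>0$ be a small constant, to be fixed below, and set
\[P=\delta(z_n)=\lambda^n/g,\qquad Q=\left\lceil \frac{P}{\epsilon g^{\theta}}\right\rceil.\]
By Dirichlet's approximation theorem, applied to $\delta(u)/P$, there are integers $i$ and $1\le j\le Q$ such that $|j\delta(u)-iP|\le P/Q$. The vector $v=ju-iz_n\in\ints^2$ then satisfies
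\[L_n(v)=jgm\qquad\text{and}\qquad|\delta(v)|\le\epsilon g^{\theta}.\]

Let $c_1>0$ be a constant such that $m\ge c_1\lambda^n$. By \eqref{eq:L},
\[|v|=\frac{jgm}{\lambda^n}-\kappa_n\delta(v)\ge c_1g-|\kappa_n|\,\epsilon g^{\theta}.\]
We fix $\epsilon$, independently of $m$, so that $|\kappa_n|\epsilon\le c_1/2$ for all $n$ and $\epsilon\le c_0(c_1/2)^{\theta}$. Then $|v|\ge c_1g/2$ and $|\delta(v)|\le c_0|v|^{\theta}$. For large $m$ we also have $|v|\ge t_0$.

By Lemma~\ref{lem:return}, $A^hv$ is a return vector. So one of the words $\sigma^{n-h}(0),\sigma^{n-h}(1)$, and hence its prefix of length $2m$, occurs twice at distance $L_{n-h}(A^hv)=L_n(v)=qm$, where
\[q=jg\le Qg\le g+\frac{\lambda^n}{\epsilon g^{\theta}}\ll m^{\gamma}+m^{1-\gamma\theta}\ll m^{1/\mu}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, second part]
By Theorem~\ref{thm:dhs}, $x$ is linearly recurrent with some constant $K$. Suppose that $x$ contains a $k$-anti-power of block length $m$. By \eqref{eq:trivial} we have $k\le Km$, which suffices if $\mu=1$ or if $m$ is bounded. Otherwise, Proposition~\ref{prop:lower} and Lemma~\ref{lem:kill} give $k<K(q+2)\ll m^{1/\mu}$.
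\end{proof}

We derive two consequences. The first one says which incidence matrices force the conclusion of the Berger--Defant conjecture.

\begin{corollary}\label{cor:matrices}
Let $A$ be a $2\times2$ matrix with positive integer entries. The following are equivalent:
\begin{enumerate}
\item $\uap(x,k)\ll k$ for every aperiodic fixed point $x$ of every morphism with incidence matrix $A$;
\item the two column sums of $A$ are equal, or $|\nu|\le1$, or $\gcd(T,D)=1$.
\end{enumerate}
Among the matrices with entries in $\{1,\ldots,N\}$, the proportion of those with these properties tends to $6/\pi^2$ as $N\to\infty$.
\end{corollary}

\begin{proof}
If the second condition holds, we apply \eqref{eq:muone} and the first part of Theorem~\ref{thm:main}. If it fails, we choose a morphism with matrix $A$ whose two images begin with $0$. It has a fixed point, which is aperiodic since $|\nu|>1$, and the second part of Theorem~\ref{thm:main} applies with $\mu>1$.

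Now let $A=(A_{ij})$ have independent entries, uniform in $\{1,\ldots,N\}$. The column sums are equal with probability $O(1/N)$. If $|\nu|\le1$, then $|D|\le\lambda\le2N$. This leaves at most $4N/A_{00}+1$ values for $A_{11}$ when the other entries are given, so it has probability $O(\log N/N)$.

It remains to estimate the probability that $\gcd(T,D)=1$. Modulo a prime $p$, exactly $p^2$ of the $p^4$ matrices have zero trace and zero determinant. So for any finite set of primes, the probability that none of them divides $\gcd(T,D)$ tends to the product of $1-p^{-2}$ over this set. A prime $p$ dividing $T$ is at most $2N$, and for such $p$ an entry lies in a given class modulo $p$ with probability at most $3/p$. Hence $p$ divides $T$ with probability at most $3/p$. Given the diagonal, $p$ divides $D$ only if $p\mid A_{01}$ or $A_{10}$ lies in a class determined by the other entries. Thus $p$ divides $\gcd(T,D)$ with probability at most $12/p^2$, uniformly in $N$. This bound is summable, so the limit is $\prod_p(1-p^{-2})=6/\pi^2$.
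\end{proof}

The second one shows that the exponent $2$ in Theorem~\ref{thm:lr} is best possible.

\begin{corollary}\label{cor:dense}
The numbers $\mu$ such that $\lap(x,k)\asymp\uap(x,k)\asymp k^{\mu}$ for some fixed point $x$ of a primitive binary morphism form a dense subset of $[1,2]$.
\end{corollary}

\begin{proof}
By \eqref{eq:trivial} and Theorem~\ref{thm:lr}, all these numbers lie in $[1,2]$. Fix a real number $s\in(0,1]$. For a positive multiple $a$ of $5$, let $b=\lceil a^s\rceil$ and
\[\sigma(0)=(0^{a+1}1)^b,\qquad\sigma(1)=(01^a)^b.\]
This morphism is not uniform, and both images begin with $0$. We have $T=b(2a+1)$ and $D=b^2(a^2+a-1)$, and the eigenvalues are $b(2a+1\pm\sqrt5)/2>1$. Since $(2a+1)^2-4(a^2+a-1)=5$ and $5\nmid 2a+1$, we get $\gcd(T^2,D)=b^2$. As $a\to\infty$, we therefore have $\theta\to1$ and $\gamma\to s/(1+s)$, so that $\mu\to1+s$. Theorem~\ref{thm:main} completes the proof.
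\end{proof}

Finally, we show that some hypothesis is needed in the second part of Theorem~\ref{thm:main}. The morphism below has the same incidence matrix as $0\mapsto001111$, $1\mapsto00$, for which $\mu=4/3$. The exponent $\mu$ does not change when a morphism is replaced by its square, by Lemma~\ref{lem:gcd}. Hence the growth of $ap(x,k)$ is not determined by the incidence matrix alone.

\begin{proposition}\label{prop:example}
Let $\tau(0)=100111$ and $\tau(1)=00$, and let $x$ be the fixed point of $\tau^2$ that begins with $0$. Then $\uap(x,k)\ll k$.
\end{proposition}

\begin{proof}
In this proof $A$ and $L_n$ refer to $\tau$. The eigenvalues of $A$ are $4$ and $-2$, so $x$ is aperiodic. The linear forms $\varphi(v)=2v_0+v_1$ and $\rho(v)=v_0-v_1=-2\delta(v)$ satisfy $\varphi(Av)=4\varphi(v)$ and $\rho(Av)=-2\rho(v)$. Since $3|v|=2\varphi(v)-\rho(v)$, for even $n$ we have
\begin{equation}\label{eq:ex}
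3L_n(v)=2^n\bigl(2^{n+1}\varphi(v)-\rho(v)\bigr).
\end{equation}

To each position in $\tau(0)$ or $\tau(1)$ we associate the pair formed by its letter and by the value of $\varphi$ modulo $4$ on the preceding prefix. We obtain
\[(1,0),\ (0,1),\ (0,3),\ (1,1),\ (1,2),\ (1,3)\qquad\text{and}\qquad(0,0),\ (0,2),\]
and these eight pairs are distinct. Let $v$ be a return vector with $4\mid\varphi(v)$. We have $x=\tau(x')$, where $x'=\tau(x)$ has the same factors as $x$. The two equal letters that define $v$ have the same associated pair, so they occupy the same position in two images of the same letter of $x'$. Thus $v=Av'$ for a return vector $v'$. By induction, for every return vector $v$ and every $i\geq 0$,
\begin{equation}\label{eq:val}
4^i\mid\varphi(v)\ \Longrightarrow\ 2^i\mid\rho(v).
\end{equation}

Let $R$ be given by Lemma~\ref{lem:sync} for $\tau^2$, and fix $r$ with $4^r\ge2R$. For even $n$, let $m=(2\cdot4^{n+r}+1)/3$, so that $m\ge R\,4^n$. Suppose that a factor of length $m$ occurs twice at distance $qm$, with $q\le\epsilon4^n$ for a small constant $\epsilon<1/2$. Then $qm=L_n(v)$ for a return vector $v$ with $|v|\ll q$. By \eqref{eq:ex}, $q=2^nj$ for an integer $1\le j\le\epsilon2^n$, and
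\[j+\rho(v)=2^{n+1}\bigl(\varphi(v)-2^{n+2r}j\bigr).\]
Lemma~\ref{lem:disc} gives $|\rho(v)|\ll\sqrt{\epsilon}\,2^n$. If $\epsilon$ is small enough, both sides must therefore vanish, so $\rho(v)=-j$ and $\varphi(v)=2^{n+2r}j$. Let $2^l$ be the largest power of $2$ dividing $j$. By \eqref{eq:val} we have $\lfloor(n+l)/2\rfloor\le l$, whence $j\ge2^l\geq2^{n-1}$, a contradiction. So $\uap(x,k)\le m\ll4^n$ whenever $n$ is even and $k\le\epsilon4^n$.
\end{proof}

\section{Conclusions and open problems}

We have determined the order of growth of the shortest $k$-anti-powers in the aperiodic fixed points of all primitive binary morphisms that have a coincidence or satisfy $\mu=1$. For this class, this answers the question of \cite{FRSZ} on the function $ap(x,k)$ and solves the classification problem of \cite{BD}. The linear growth seen in the Thue-Morse and Fibonacci words is only one case of a power law, whose exponent combines the balance of the word with the arithmetic of the lengths $|\sigma^n(a)|$.

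For the binary morphisms with $\mu>1$ and no coincidence, we only have the bounds $k\ll ap(x,k)\ll k^{\mu}$. Proposition~\ref{prop:example} shows that the lower one can be attained. We do not know which exponents occur in this family.

Over larger alphabets, the results of Section~\ref{sec:lr} still reduce the problem to the distances at which factors repeat. However, the proof of Lemma~\ref{lem:return} uses the fact that the Parikh vectors of the binary factors of a given length fill an interval, and we have no substitute for it. Does $\log ap(x,k)/\log k$ converge for every aperiodic fixed point of a primitive morphism? If so, is the limit always smaller than $2$, and can it be computed from the morphism? It would also be interesting to know whether the factor $\log k$ can be removed from Theorem~\ref{thm:lr}.

\begin{thebibliography}{99}

\bibitem{Adam} B.~Adamczewski. Balances for fixed points of primitive substitutions. \emph{Theoret. Comput. Sci.}, 307:47--75, 2003.

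\bibitem{AI} P.~Arnoux and S.~Ito. Pisot substitutions and Rauzy fractals. \emph{Bull. Belg. Math. Soc. Simon Stevin}, 8:181--207, 2001.

\bibitem{BD} A.~Berger and C.~Defant. On anti-powers in aperiodic recurrent words. \emph{Adv. in Appl. Math.}, 121:102104, 2020. arXiv:1902.01291.

\bibitem{Defant} C.~Defant. Anti-power prefixes of the Thue-Morse word. \emph{Electron. J. Combin.}, 24(1):P1.32, 2017.

\bibitem{DK} F.~M.~Dekking and M.~Keane. Mixing properties of substitutions. \emph{Z. Wahrsch. Verw. Gebiete}, 42:23--33, 1978.

\bibitem{DHS} F.~Durand, B.~Host and C.~Skau. Substitutional dynamical systems, Bratteli diagrams and dimension groups. \emph{Ergodic Theory Dynam. Systems}, 19:953--993, 1999.

\bibitem{FRSZ} G.~Fici, A.~Restivo, M.~Silva and L.~Q.~Zamboni. Anti-powers in infinite words. \emph{J. Combin. Theory Ser. A}, 157:109--119, 2018. arXiv:1606.02868.

\bibitem{Gaetz} M.~Gaetz. Anti-power $j$-fixes of the Thue-Morse word. arXiv:1808.01528.

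\bibitem{Garg} S.~Garg. Antipowers in uniform morphic words and the Fibonacci word. arXiv:1907.10816.

\bibitem{KSS} R.~Kenyon, L.~Sadun and B.~Solomyak. Topological mixing for substitutions on two letters. \emph{Ergodic Theory Dynam. Systems}, 25:1919--1934, 2005.

\bibitem{Mosse} B.~Moss\'e. Puissances de mots et reconnaissabilit\'e des points fixes d'une substitution. \emph{Theoret. Comput. Sci.}, 99:327--334, 1992.

\bibitem{Narayanan} S.~Narayanan. Functions on antipower prefix lengths of the Thue-Morse word. \emph{Discrete Math.}, 343:111675, 2020.

\bibitem{Postic} M.~Postic. Anti-powers in primitive uniform substitutions. arXiv:1908.10627.

\end{thebibliography}

\end{document}
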